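\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Endpoint regularity on the Heisenberg group]{Endpoint $L^p$ regularity for averaging operators on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $p$ for which the average over a curve in $\mathbb H^1$ gains $1/p$ derivatives in $L^p$. The result covers every real-analytic curve with nonvertical tangent, and smooth curves satisfying a sign condition. It includes the endpoint estimate $L^4_{comp}\to L^4_{1/4}$ when the left projection is a fold. For fold-blowdown and two-sided fold singularities we determine the whole region of $L^p$-Sobolev boundedness, including its boundary.
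\end{abstract}
\maketitle

\section{Introduction}

We identify the Heisenberg group $\mathbb H^1$ with $\rr^3$, the product being
\[
x\odot w=\big(x_1+w_1,\ x_2+w_2,\ x_3+w_3+\tfrac12(x_1w_2-x_2w_1)\big).
\]
Let $\gamma(t)=(t,\gamma_2(t),\gamma_3(t))$ be smooth on a compact interval $I$, and let $\rho\not\equiv0$ be smooth and supported in the interior of $I$. We study the operator
\[
Af(x)=\int f(\gamma(t)^{-1}\odot x)\rho(t)\,dt
\]
on the standard Sobolev spaces $L^p_\alpha(\rr^3)$, $1<p<\infty$. Its behavior depends on the two torsions of Secco \cite{Se},
\[
\Delta_L=\gamma_2''\gamma_3'''-\gamma_3''\gamma_2'''+\tfrac12(\gamma_2'')^2,\qquad
\Delta_R=\Delta_L-(\gamma_2'')^2 .
\]
Bentsen \cite[Theorem 1]{B1} proved that $A:L^p_{comp}\to L^p_{1/p}$ for $p>4$ if $\Delta_L\neq0$ and $\Delta_R\equiv0$ on $I$. We reach the endpoint $p=4$, allow $\Delta_L$ to vanish, and replace the condition $\Delta_R\equiv0$ by the following:
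\begin{equation}\label{sign}
I\text{ is a finite union of intervals on each of which }\Delta_R\ge0\text{ or }\Delta_R\le0 .
\end{equation}
This holds for every real-analytic curve. It permits zeros of infinite order and intervals of zeros.

Put $\Gamma(t)=(\gamma_2''(t),\gamma_3''(t)+\frac t2\gamma_2''(t))$. The \emph{type} $n(t)$ is the least $n$ such that $\Gamma(t),\Gamma'(t),\dots,\Gamma^{(n-2)}(t)$ span $\rr^2$, with $n(t)=\infty$ if there is none. Since $\det(\Gamma,\Gamma')=\Delta_L$, we have $n(t)=3$ exactly when $\Delta_L(t)\ne0$.

\begin{thm}\label{main}
Assume \eqref{sign}. Then $A$ is bounded from $L^p_{comp}(\rr^3)$ to $L^p_{1/p}(\rr^3)$ whenever
\[
4\le p<\infty\qquad\text{and}\qquad p>\max_{t\in I}n(t).
\]
Conversely, if $A$ is bounded between these spaces, then $p\ge4$, and $p>n(t)$ at every $t$ with $\rho(t)\neq0$.
\end{thm}

In particular $A:L^4_{comp}\to L^4_{1/4}$ if \eqref{sign} holds and $\Delta_L$ has no zeros. This completes both regions of boundedness drawn in \cite{B1}.

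\begin{thm}\label{regions}
Suppose that $\Delta_L\ne0$ on $I$. Let $1<p<\infty$ and $\alpha\ge0$.
\begin{enumerate}
\item If $\Delta_R\equiv0$, then $A:L^p_{comp}\to L^p_\alpha$ if and only if $(1/p,\alpha)$ lies in the closed trapezoid with vertices $(0,0)$, $(\frac14,\frac14)$, $(\frac12,\frac14)$, $(1,0)$.
\item If $\Delta_R\ne0$ on $I$, then $A:L^p_{comp}\to L^p_\alpha$ if and only if $(1/p,\alpha)$ lies in the closed pentagon with vertices $(0,0)$, $(\frac14,\frac14)$, $(\frac12,\frac13)$, $(\frac34,\frac14)$, $(1,0)$.
\end{enumerate}
\end{thm}

As in \cite{B1}, invariance under right translations makes these bounds global. For a cutoff $\psi$ one gets $\sum_w\|\psi\,(Af)(\cdot\odot w)\|_{L^p_\alpha}^p\lesssim\|f\|_p^p$, where $w$ runs over a lattice in $\mathbb H^1$.

\subsection{Background}
The conditions $\Delta_L\ne0$ and $\Delta_R\neq0$ say that the left and right projections of the canonical relation of $A$ are folds. If $\Delta_L\neq0$ and $\Delta_R\equiv0$, the right projection is a blowdown. On $L^2$, one fold gives a gain of $1/4$ derivative \cite{GS}, and two folds give $1/3$ \cite{MT}.

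Pramanik and Seeger used Wolff's cone inequality \cite{W} to gain $1/p$ derivatives for Euclidean averages and for adjoints of restricted X-ray transforms \cite{PS1,PS2}. With Bourgain--Demeter decoupling \cite{BD} this method gives the range $p>4$. That range was obtained for variable families of curves with two-sided folds in \cite{PS3}, and with a fold and a blowdown in \cite{B1,B2}. These papers leave $p=4$ open. An isolated zero of $\Delta_R$ is also left open in \cite{B1}, where the necessity of $\alpha\le1/4$ in Theorem \ref{regions}(1) is conjectured. We do not know whether \eqref{sign} can be removed at $p=4$. It is used only in Lemma \ref{damp}.

We decompose according to the distance from the fold, following Phong and Stein \cite{PhS1}. At $p=4$ the norms of the pieces do not decay. Hence no $\varepsilon$ may be lost in decoupling, and the pieces cannot be summed by the triangle inequality. We prove a decoupling inequality for time-dependent cones which has no loss and also improves local integrability beyond $L^4$. Together with a critically damped $L^2$ estimate, this makes the pieces almost disjoint in $L^4$.

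The decoupling argument combines the square function theorem of Guth, Wang and Zhang \cite{GWZ} with the high-low method of \cite{GWZ,GMW}. Subcritical decoupling without loss for positively curved hypersurfaces appears in the recent preprint \cite{LL}, which also separates high and low frequencies; we do not use its results. For analytic phases, critically damped $L^2$ estimates go back to \cite{PhS2}.

\subsection{A Model Case}
For $\gamma(t)=(t,t^2,\gamma_3(t))$ we have $\Delta_L=2(\gamma_3'''+1)$ and $\Delta_R=2(\gamma_3'''-1)$. Let $I$ be a small interval about $0$, with $\rho(0)\neq0$, and let $m\ge4$. If $\gamma_3=t^3/6$ or $\gamma_3=t^3/6+t^m$, then $A$ gains $1/p$ derivatives exactly for $p\ge4$. If $\gamma_3=-t^3/6+t^m$, it does so exactly for $p>m$.

Section \ref{s2} reduces the problem to a model class of operators, and Section \ref{s3} proves the necessary conditions. Section \ref{s4} derives the $L^4$ bound from two propositions. Sections \ref{s5} and \ref{s6} contain the $L^2$ and decoupling estimates, and Section \ref{s7} completes the proofs.

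\subsection{Notation}
From now on points of $\rr^3$ are written $(s,x)$ or $(t,x)$ with $x\in\rr^2$. Fourier transforms, multipliers $m(D)$ and convolutions act in $x$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\ka=\xi_1/\xi_2$, and we fix
\[
p_0=\tfrac{81}{20}>4,\qquad q=p_0/2,\qquad w_\La(x)=\La^2(1+\La|x|)^{-3}.
\]
The letters $\theta,\tau$ denote dyadic subintervals of $[0,1]$. The left endpoint of $\tau$ is $\ka_\tau$, and $C\tau$ is its concentric dilate. A symbol $m$ is \emph{adapted} to $(N,\tau)$ if it is supported in $\{N/16\le\xi_2\le16N,\ \ka\in5\tau\}$ and, in the coordinates $(\xi_2,\ka)$, satisfies $|\partial_{\xi_2}^i\partial_\ka^jm|\lesssim N^{-i}|\tau|^{-j}$. Its kernel is then $O(k_{N,\tau})$, where
\[
k_{N,\tau}(x)=N^2|\tau|\big(1+N|\tau||x_1|+N|x_2+\ka_\tau x_1|\big)^{-20}.
\]
Note that $w_\La*k_{N,\tau}\lesssim w_\La$ if $\La\le N|\tau|$.

\section{The Conormal Bundle}\label{s2}

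Use the coordinates $s=x_1$ and $(x_2,x_3-\frac12x_1x_2)$ on $\mathbb H^1$. On functions supported in a fixed compact set, $A$ becomes
\begin{equation}\label{model}
\A f(s,x)=\int f(t,x+S(s,t))\,a(s,t)\,dt .
\end{equation}
Here $a(s,t)=\rho(s-t)\chi(t)$ for a cutoff $\chi$, and
\[
S(s,t)=\big(-\gamma_2(z),\ (t+\tfrac z2)\gamma_2(z)-\gamma_3(z)\big),\qquad z=s-t.
\]
The conormal bundle is parametrized by $(s,t,x,\xi)$, and its projections are singular where $\xi\cdot S_{st}=0$. With $U_s=\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$ we compute
\begin{equation}\label{dets}
S_{st}=U_s\Gamma(z),\quad \det(S_{st},S_{stt})=-\Delta_L(z),\quad\det(S_{st},S_{sst})=\Delta_R(z).
\end{equation}

\begin{thm}\label{general}
Let $\Omega\subset\rr^2$ be open, let $S:\Omega\to\rr^2$ be smooth, and let $a\in C_c^\infty(\Omega)$. Assume:
\begin{itemize}
\item[(F)] $\det(S_{st},S_{stt})\ne0$ on $\Omega$;
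\item[(M)] for every $\xi\ne0$ and every arc $t=g(s)$ in $\{\xi\cdot S_{st}=0\}$, the domain of $g$ is a union of at most $M$ intervals on which $g$ is monotone.
\end{itemize}
Then $\jb D^{1/p}\A$ is bounded on $L^p(\rr^3)$ for $4\le p<\infty$.
\end{thm}

The proof gives a bound depending only on $p$, $M$, the diameter of $\operatorname{supp}a$, bounds for the derivatives of $S$ and $a$, and a lower bound for the determinant on a fixed neighborhood of $\operatorname{supp}a$.

For our curves, (F) holds where $\Delta_L\neq0$. Along an arc as in (M), formula \eqref{dets} gives $g'=\Delta_R(z)/\Delta_L(z)$, where $z=s-g(s)$. Thus $z'=(\gamma_2'')^2/\Delta_L$ does not change sign, and \eqref{sign} implies (M).

For $0\le\alpha\le1$ the Marcinkiewicz multiplier theorem gives
\[
\|\jb D^\alpha u\|_p\lesssim\|u\|_{L^p_\alpha(\rr^3)}\lesssim\|\jb D^\alpha u\|_p+\|\jb D^{\alpha-1}\partial_su\|_p .
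\]
Now $\partial_s\A$ is a sum of operators \eqref{model} and their first $x$-derivatives. So $A:L^p_{comp}\to L^p_\alpha$ if $\jb D^\alpha\A$ is bounded on $L^p$ for all amplitudes supported where $s-t$ is interior to $I$. Conversely, the bound for $A$ implies that for $\jb D^\alpha\A$ with $a=\rho(s-t)\chi(t)$, by summing over unit squares in $x$.

Finally, $\A$ is bounded on $L^1$ and $L^\infty$ and commutes with $\jb D$. Analytic interpolation, with the Hardy space and BMO in $x$ at the endpoints \cite{FS}, shows that
\begin{equation}\label{convex}
\{(1/p,\alpha):\jb D^\alpha\A\text{ is bounded on }L^p,\ \alpha\ge0\}\cup\{(0,0),(1,0)\}\ \text{ is convex.}
\end{equation}
In particular it suffices to prove Theorem \ref{general} for $p=4$.

\section{Sharpness}\label{s3}

We adapt examples from \cite{OS,W,PS1} and \cite{C}. Suppose that $\jb D^\alpha\A$ is bounded on $L^p$. Take finitely many distinct $\xi_j$ and disjointly supported functions $f_j(t)$. Test on $\phi(\varepsilon x)\sum_jf_j(t)e^{i\xi_j\cdot(x-S(s_0,t))}$, with $\phi$ a bump function, and let $\varepsilon\to0$. For $p\ge2$ the $L^p$ mean of a trigonometric polynomial dominates its $L^2$ mean, so
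\begin{equation}\label{test}
\Big\|\Big(\sum_j|\xi_j|^{2\alpha}\Big|\int e^{i\xi_j\cdot(S(s,t)-S(s_0,t))}af_j\,dt\Big|^2\Big)^{1/2}\Big\|_{L^p(ds)}\lesssim\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.
\end{equation}
With a single term this holds for all $p$. Fix $(s_0,t_0)$ with $a(s_0,t_0)\ne0$, put $z_0=s_0-t_0$, and let $c>0$ be small.

\subsection{Points of type three}
Let $n(z_0)=3$. Choose $\simeq\si^{-1}$ disjoint intervals $[t_j,t_j+\si]$ near $t_0$, and let $f_j$ be their indicators. Choose $\xi_j\perp S_{st}(s_0,t_j)$ of length $c/(\si^2r)$, where $r\le\si$. These vectors are distinct by (F). For $|s-s_0|\le r$ and $t\in\operatorname{supp}f_j$ we have $\xi_j\cdot S_{st}=O(\si|\xi_j|)$, so the phase in \eqref{test} varies by $O(c)$ in $t$. Using one term, or all of them, we get
\begin{equation}\label{nec}
\si^{1-1/p}r^{1/p}\lesssim(\si^2r)^\alpha,\qquad \si^{1/2}r^{1/p}\lesssim(\si^2r)^\alpha\quad(p\ge2).
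\end{equation}
Letting $r\to0$ gives $\alpha\le1/p$. Taking $r=\si$ gives $3\alpha\le\frac12+\frac1p$ for $p\ge2$. If $\Delta_R\neq0$ the same argument applies to $\A^*$, which proves necessity in Theorem \ref{regions}(2).

If $\Delta_R\equiv0$, the direction of $S_{st}$ is independent of $s$, and \eqref{nec} also holds for a fixed small $r$. Hence $\alpha\le\frac12(1-\frac1p)$ and $\alpha\le\frac14$. This proves necessity in Theorem \ref{regions}(1).

\subsection{Points of higher type}
Let $2\le k\le n(z_0)-2$, $2<p\le k+2$ and $\alpha=1/p$. By \eqref{dets} there is a unit vector $e$ with $e\cdot S_{st}=O(|t-t_0|^k+|s-s_0|)$. For $1\le j\le m$ set
\[
\si_j=c2^{-j},\qquad r=\si_m^k,\qquad \xi_j=\frac{c\,e}{r\si_j^{k+1}},\qquad f_j=\si_j^{-1/p}1_{[t_0+\si_j,\,t_0+2\si_j)} .
\]
The phases again vary by $O(c)$ when $|s-s_0|\le r$. So \eqref{test} gives
\[
m^{1/2}\le\Big(\sum_j\si_j^{2(1-(k+2)/p)}\Big)^{1/2}\lesssim m^{1/p},
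\]
which is false for large $m$. By \eqref{convex}, a gain of $1/p$ derivatives for one exponent implies the corresponding gain for every larger one. The two examples therefore prove the converse in Theorem \ref{main}.

\section{Initial Decomposition}\label{s4}

We begin the proof of Theorem \ref{general}. Localize $a$ to a small rectangle, and $\xi$ to a narrow sector by a homogeneous cutoff $\chi_0$. If $\xi\cdot S_{st}\ne0$ there, H\"ormander's $L^2$ estimate for oscillatory integrals shows that $\jb D^{1/2}\chi_0(D)\A$ is bounded on $L^2$. Interpolation as in \eqref{convex} then gives the $L^4$ bound.

Otherwise we use (F) and the implicit function theorem. After affine changes of $s$ and $t$ and a linear change of $x$, we may assume that $\operatorname{supp}a\subset(0,1)^2$, that $\chi_0$ is supported in $\{\xi_2>0,\ 0\le\ka\le1\}$, and that $\varphi=(\ka,1)\cdot S$ satisfies
\begin{equation}\label{normal}
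\varphi_{st}=c(s,t,\ka)(t-g(s,\ka)),\qquad |c|\simeq1,\quad|g_\ka|\simeq1,\quad0<g<1
\end{equation}
on $[-1,2]\times[0,1]\times[-2,3]$. Here $g_\ka\neq0$ because $S_{st}\ne0$ forces $\varphi_{st\ka}\neq0$ at $t=g$. Put $H(s,\ka)=\varphi_s(s,g(s,\ka),\ka)$. Then, with $c_1$ smooth,
\begin{equation}\label{H}
H_{\ka\ka}=\varphi_{st\ka}\,g_\ka\ne0,\qquad\varphi_s-H=c_1(s,t,\ka)(t-g)^2 .
\end{equation}

Choose $\chi_1\in C_c^\infty((\frac14,4))$ with $\sum_k\chi_1(4^{-k}\cdot)=1$ on $(0,\infty)$. For $\la=1,4,16,\dots$ let $u_\la=\chi_1(D_2/\la)\chi_0(D)\A f$.

Let $J=[s_J,s_J+r)$ be a $4$-adic subinterval of $[0,1)$ with $\la r\ge1$, and let $\hat J$ be its parent. Put
\[
\si=\si_J=(\la r)^{-1/2},\qquad V_J(\ka)=\int_J|g_s(s,\ka)|\,ds .
\]
The functions $V_J$ are uniformly Lipschitz. By mollifying the indicator of $\{V_J\le\si\}$ we obtain $\zeta_{\la,J}(\ka)$, equal to $1$ where $V_J\le\si/2$ and to $0$ where $V_J\ge2\si$, with $j$th derivative $O(\si^{-j})$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
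\[
b_{\la,J}(t,\ka)=\zeta_{\la,J}(\ka)\,\chi\big(\si^{-1}(t-g(s_J,\ka))\big)\ \text{ if }\la r>1,\qquad b_{\la,J}=1\ \text{ if }\la r=1.
\]
Set $m_{\la,J}=b_{\la,J}-b_{\la,\hat J}$, omitting the second term if $J=[0,1)$. Then $\sum_{J\ni s}m_{\la,J}=1$, the derivatives of $m_{\la,J}$ of order $j$ are $O(\si^{-j})$, and
\begin{equation}\label{supp}
|t-g(s,\ka)|\le4\si\quad\text{if } s\in J,\ t\in[0,1],\ m_{\la,J}(t,\ka)\ne0 .
\end{equation}
Thus $u_\la=\sum_Ju_{\la,J}$, where
\[
\widehat{u_{\la,J}}(s,\xi)=1_J(s)\chi_1(\xi_2/\la)\chi_0(\xi)\int e^{i\xi\cdot S(s,t)}a(s,t)m_{\la,J}(t,\ka)\hat f(t,\xi)\,dt .
\]
We group the pieces by the length of $J$:
\[
E_r=\Big(\sum_{\la\ge1/r}\sum_{|J|=r}\la^{1/2}|u_{\la,J}|^2\Big)^{1/2}.
\]
Let $\mathcal D_r$ be the grid of cubes of side $r$ in $[0,1)\times\rr^2$, and let $\|\cdot\|_{p,B}$ be the $L^p$ norm for normalized measure on $B$.

\begin{prop}\label{P1}
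For $j\ge0$,
\[
\sum_{r\le4^{-j}}\ \sum_{B\in\mathcal D_{4^jr}}|B|\,\|E_r\|_{2,B}^4\lesssim4^{-j}\|f\|_4^4 .
\]
\end{prop}

\begin{prop}\label{P2}
Let $\beta_r^4=\sum_{B\in\mathcal D_r}|B|\,\|E_r\|_{p_0,B}^4$. Then $\sum_r\beta_r^4\lesssim\|f\|_4^4$.
\end{prop}

\begin{proof}[Proof that Propositions \ref{P1} and \ref{P2} imply Theorem \ref{general}]
Let $\|f\|_4=1$. By the Littlewood--Paley and Minkowski inequalities it suffices to bound $\|\sum_rE_r\|_4$. Note that $\|E_r\|_4\le\beta_r$. For $R=4^jr$ and $B\in\mathcal D_R$, H\"older's inequality gives
\[
\|E_rE_R\|_{2,B}\le\|E_R\|_{p_0,B}\,\|E_r\|_{2,B}^{1/81}\,\|E_r\|_{4,B}^{80/81}.
\]
Square, multiply by $|B|$, and apply H\"older's inequality in $(r,B)$. The propositions yield $\sum_r\|E_rE_{4^jr}\|_2^2\lesssim2^{-j/81}$. Ordering the four scales in the fourth power, we conclude that
\[
\Big\|\sum_rE_r\Big\|_4^4\lesssim\sum_{j\ge0}\ \sum_{0\le i,i'\le j}\ \sum_r\|E_rE_{4^jr}\|_2\,\beta_{4^ir}\beta_{4^{i'}r}\lesssim\sum_{j\ge0}(j+1)^22^{-j/162}.\qedhere
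\]
\end{proof}

We record an angular decomposition for later use. For given $\la,J$ let $\{\chi_\theta(\ka)\}_{|\theta|=\si}$ be a standard smooth partition of unity on $[0,1]$ with $\operatorname{supp}\chi_\theta\subset2\theta$. By \eqref{supp}, $\chi_\theta m_{\la,J}a$ vanishes unless $t$ lies in
\[
I_\theta=\{t:|t-g(s_J,\ka_\theta)|\le C|\theta|\}.
\]
By \eqref{normal}, these intervals have bounded overlap for fixed $|\theta|$. For $C$ large, $I_\theta\subset I_\tau$ whenever $\theta\subset\tau$.

\section{$L^2$ Estimates}\label{s5}

\begin{lem}\label{damp}
Fix $\la$ and $\xi$ with $\xi_2\simeq\la$ and $\ka\in[0,1]$. Let $a_J(s,t)$ be supported in $0<t<1$, with $|\partial_t^ia_J|\lesssim\si_J^{-i}$. Then
\[
\sum_J\la\si_J\int_J\Big|\int e^{i\xi\cdot S(s,t)}a_J(s,t)m_{\la,J}(t,\ka)F(t)\,dt\Big|^2ds\lesssim\|F\|_2^2 .
\]
\end{lem}

\begin{proof}
We suppress $\ka$. Let $I_J=\{t:|t-g(s_J)|\le4\si_J\}$. By \eqref{supp}, the term with index $J$ is at most a constant times
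\begin{equation}\label{trivial}
|I_J|\Big(\frac1{|I_J|}\int_{I_J}|F|\Big)^2 .
\end{equation}
This handles $J=[0,1)$. We divide the other intervals into two classes.

\emph{Intervals with $V_{\hat J}>\si_J/4$.}
For an interval $I'$ let $d\nu=|g'|1_{\{g\in I'\}}ds$. By (M) its total mass is at most $M|I'|$. If $I_J\subset I'$, then $\nu(\hat J)\ge\si_J/4$: either $g(\hat J)\subset I'$, or $g$ travels a distance $4\si_J$ inside $I_J$. Summing over such $J$, we have
\[
\sum_J\si_J=\int\sum_{J:\,s\in\hat J}\frac{\si_J}{\nu(\hat J)}\,d\nu(s)\lesssim M|I'|.
\]
Indeed, as the intervals $\hat J\ni s$ grow, $\nu(\hat J)$ increases and $\si_J$ decreases geometrically, so the integrand is bounded. Carleson's embedding theorem now bounds the sum of \eqref{trivial} over this class.

\emph{Intervals with $V_{\hat J}\le\si_J/4$.}
Here $b_{\la,J}=b_{\la,\hat J}=1$ if $|t-g(s)|\le\si_J/4$ for some $s\in J$. So $|t-g(s)|\simeq\si_J$ on the support. We split the amplitudes smoothly into boundedly many pieces, use (M), and reflect $s$ or $t$ if needed. It then suffices to treat
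\[
TF(s,\si)=\int e^{i\xi\cdot S(s,t)}\alpha_\si(s,t)F(t)\,dt
\]
under the following assumptions. The variable $s$ lies in an interval on which $g$ is nondecreasing. The parameter $\si\lesssim1$ runs through a finite geometric progression of ratio $8$. The amplitude is supported in $\si\le g(s)-t\le2\si$, and $|\partial_t^i\alpha_\si|\lesssim\si^{-i}$. We must bound $T:L^2\to L^2(dm)$, where $dm$ is $\la\si\,ds$ times counting measure in $\si$.

For $z'=(s',\si')$ put
\[
w(z',s)=\la\Big|\int_{s'}^s\big(\si'+|g(v)-g(s')|\big)\,dv\Big| .
\]
Let $\si'\le\si$. The kernel of $TT^*$ at $((s,\si),z')$ has phase $\Phi(t)=\xi\cdot(S(s,t)-S(s',t))$. On its support, monotonicity gives $g(v)-t\simeq\si'+|g(v)-g(s')|$ for $v$ between $s'$ and $s$. Thus $|\Phi'|\simeq w(z',s)$ by \eqref{normal}. The higher derivatives of $\Phi$ are $O(\la|s-s'|)=O(w/\si')$. Two integrations by parts bound the kernel by
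\[
C\si'\big(1+\si'w(z',s)\big)^{-2}.
\]
Schur's test handles $\si=\si'$, since then $w\ge\la\si|s-s'|$. If $\si\ge8\si'$, the kernel vanishes unless $\si/2\le g(s)-g(s')\le2\si$. For $L=1,2,4,\dots$ define
\begin{gather*}
\cW_L(z')=\{(s,\si):\si\ge8\si',\ \si/2\le g(s)-g(s')\le2\si,\ \si'w(z',s)\le L\},\\
\mathcal M_LG(z')=\frac{\si'}L\int_{\cW_L(z')}|G|\,dm .
\end{gather*}
The rest of $TT^*$ is dominated by $\sum_LL^{-1}\mathcal M_L$ and its adjoint. Since $m(\cW_L(z'))\lesssim L/\si'$, the operators $\mathcal M_L$ are uniformly bounded on $L^\infty$. It remains to prove a uniform weak $(1,1)$ bound.

Go through the set $\{\mathcal M_LG>y\}$ in order of increasing $\si'$. At each level select a maximal family of points whose sets $\cW_L$ are disjoint from each other and from those selected earlier. The selected points $z_0=(s_0,\si_0)$ satisfy $\sum L/\si_0\le\|G\|_1/y$. Every $z'$ in the level set has a selected $z_0$ with $\si_0\le\si'$ and a common point $(s,\si)\in\cW_L(z')\cap\cW_L(z_0)$. We claim that the points $z'$ associated with a given $z_0$ have measure $O(L/\si_0)$.

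If $g(s')-g(s_0)\ge\si'$, then $s_0<s'<s$, so $w(z_0,s')\le L/\si_0$. Summing in $\si'$ first, we see that these points have measure at most
\[
C\la\int_{\{s'>s_0,\ w(z_0,s')\le L/\si_0\}}(g(s')-g(s_0))\,ds'\lesssim L/\si_0 .
\]
Otherwise $g(s')<g(s_0)+\si'<g(s)$. Let $s_*$ be the first point at which $g=g(s_0)+\si'$. Then $s'<s_*<s$ and $\la\si'(s_*-s')\le w(z',s)\le L/\si'$. For each $\si'$ these points have measure at most $L/\si'$. Summing over $\si'\ge\si_0$ proves the claim, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Since $\la\si=(\la/r)^{1/2}$, Lemma \ref{damp} and Plancherel's theorem give
\begin{equation}\label{L2}
\sum_rr^{-1/2}\|E_r\|_2^2\lesssim\|f\|_2^2 .
\end{equation}
We claim that for $B\in\mathcal D_R$ with $R=4^jr$,
\begin{equation}\label{Linf}
\|E_r\|_{2,B}^2\lesssim r^{1/2}R^{-1}\|f\|_\infty^2 .
\end{equation}
Let $(s_B,x_B)$ be the center of $B$. The tube $\{(t,y):0\le t\le1,\ |y-x_B-S(s_B,t)|\le CR\}$ has volume $O(R^2)$, so \eqref{L2} handles the part of $f$ in it. For the other part we use
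\[
|u_{\la,J}(s,x)|\lesssim\sum_\theta\int_{I_\theta}\big(k_{\la,\theta}*|f(t,\cdot)|\big)(x+S(s,t))\,dt .
\]
On $B$ this is $O((\la\si R)^{-2}\|f\|_\infty)=O((\si r/R)^2\|f\|_\infty)$. Since $\sum_\la\la^{1/2}\si^4\lesssim r^{-1/2}$, we obtain \eqref{Linf}.

Consider the sublinear map $f\mapsto(Rr^{-1/2})^{1/2}\|E_r\|_{2,B}$, and give the pair $(r,B)$ the weight $|B|/R$. The map is bounded on $L^2$ by \eqref{L2} and on $L^\infty$ by \eqref{Linf}. The resulting $L^4$ bound is the proposition.
\end{proof}

\section{Decoupling for the Cone}\label{s6}

Fix constants $A_j$. Let $\cH$ be the class of smooth real functions $H(s,\ka)$ on $\rr\times[-2,3]$ with
\[
|H_{\ka\ka}|\ge A_0^{-1},\qquad|\partial_sH_{\ka\ka}|\le A_1,\qquad|\partial_\ka^jH|\le A_j\quad(j\ge2).
\]
Implicit constants in this section depend only on the $A_j$. Let $W(s)$ be the multiplier with symbol $\exp(i\xi_2\int_0^sH(s',\ka)\,ds')$.

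For $N=1,4,16,\dots$ we consider data $h_N=(h_{N,\theta})_{|\theta|=N^{-1/2}}$ with
\begin{equation}\label{data}
\operatorname{supp}\widehat{h_{N,\theta}}\subset\{N/8\le\xi_2\le8N,\ \ka\in3\theta\}.
\end{equation}
Write $u_{N,\tau}=W(s)\sum_{\theta\subset\tau}h_{N,\theta}$ and $u_N=u_{N,[0,1]}$. For $\La=1,2,4,\dots$ and $|\tau|=1/\La$ put $Z_\tau=\sum_{N\ge\La^2}\sum_{\theta\subset\tau}|h_{N,\theta}|^2$. Define
\[
[h_N]^4=N^{1/2}\sum_\theta\|h_{N,\theta}\|_4^4,\qquad Y_\La^2=\La\sum_{|\tau|=1/\La}\|w_\La*Z_\tau\|_2^2 .
\]

\begin{prop}\label{dec}
Let $H\in\cH$ satisfy $|H|+|H_\ka|\le A_1$, and let $\widehat{h_{N,\theta}}$ be supported in $\{N/4\le\xi_2\le4N,\ \ka\in2\theta\}$. Then
\[
\sum_{B\in\mathcal D_1}\Big\|\Big(\sum_N|u_N|^2\Big)^{1/2}\Big\|_{p_0,B}^4\lesssim\sum_N[h_N]^4+\sum_\La\La^{-1/9}Y_\La^2 .
\]
\end{prop}

We may assume that only finitely many $N$ occur. Let $P_\La$ be the Littlewood--Paley projections in $x$, with $P_1$ the low frequency part. Put
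\[
v=\nabla_\xi(\xi_2H)=(H_\ka,H-\ka H_\ka),\quad X_\tau(s)=\int_0^sv(s',\ka_\tau)\,ds',\quad D_\tau=\partial_s-v(s,\ka_\tau)\cdot\nabla_x .
\]
Note that $\partial_\ka v=H_{\ka\ka}\,(1,-\ka)$. Suppose $|\tau'|=|\tau|$ and $\operatorname{dist}(\tau,\tau')\lesssim|\tau|$. Taylor's formula in $\ka$ shows that
\begin{equation}\label{transport}
D_\tau u_{N,\tau'}=N|\tau|^2m(s,D)u_{N,\tau'},\qquad m(s,\cdot)\text{ adapted to }(N,\tau').
\end{equation}
It also shows that, for bounded $s$ and $|\theta|=N^{-1/2}$,
\begin{equation}\label{packet}
|u_{N,\theta}(s,x)|\lesssim\big(k_{N,\theta}*|h_{N,\theta}|\big)(x+X_\theta(s)).
\end{equation}

\subsection{High and Low Frequencies}
We start with a discrete form of the velocity averaging lemma \cite{GLPS}.

\begin{lem}\label{avg}
Let $\vt\in[1/\La,1]$ be dyadic and let $\mu=\La\vt^{1/2}$. Let $G_\tau$, $|\tau|=\vt$, be compactly supported in $s$, and put $F_\tau=G_\tau+\mu^{-1}D_\tau G_\tau$. Then
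\[
\Big\|P_\La\sum_\tau G_\tau\Big\|_2\lesssim\vt^{-3/8}\|F_\tau\|_{\ell^2(L^2)},\qquad\Big\|P_\La\sum_\tau G_\tau\Big\|_q\lesssim\vt^{-31/81}\|F_\tau\|_{\ell^q(L^q)} .
\]
\end{lem}

\begin{proof}
We have
\[
G_\tau(s,x)=\int_0^\infty\mu e^{-\mu y}F_\tau\big(s-y,\ x+X_\tau(s)-X_\tau(s-y)\big)\,dy .
\]
This formula defines a contraction $F_\tau\mapsto G_\tau$ on every $L^p$. It settles the case $\La=1$ and gives the constant $\vt^{-1}$ on $L^\infty$. By interpolation it suffices to prove the $L^2$ bound for this linear map.

Fix $|\xi|\simeq\La$. Put $d_\tau(s)=\xi\cdot v(s,\ka_\tau)$ and $\Delta=2\mu-i(d_\tau-d_{\tau'})$. Then
\[
\Delta\,\hat G_\tau\overline{\hat G_{\tau'}}=-\partial_s\big(\hat G_\tau\overline{\hat G_{\tau'}}\big)+\mu\big(\hat F_\tau\overline{\hat G_{\tau'}}+\hat G_\tau\overline{\hat F_{\tau'}}\big).
\]
Divide by $\Delta$ and integrate by parts. Since $|\partial_s\Delta|\lesssim\La\le\mu^2$, we get
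\[
\Big|\int\hat G_\tau\overline{\hat G_{\tau'}}\,ds\Big|\lesssim\int\frac\mu{|\Delta|}\big(|\hat G_\tau|+|\hat F_\tau|\big)\big(|\hat G_{\tau'}|+|\hat F_{\tau'}|\big)\,ds .
\]
The derivative of $\xi\cdot v$ in $\ka$ is $H_{\ka\ka}(\xi_1-\ka\xi_2)$. So the set of $\ka\in[0,1]$ on which $\xi\cdot v$ is within $\varepsilon\La$ of a given number lies in two intervals of length $O(\varepsilon^{1/2})$. Hence $\sum_{\tau'}\mu/|\Delta|\lesssim\vt^{-1}(\mu/\La)^{1/2}=\vt^{-3/4}$. Schur's test and Plancherel's theorem finish the proof.
\end{proof}

Write $\|\cdot\|_{p,*}$ for the norm of $L^p([-1,2]\times\rr^2)$. In the next two proofs $\psi(s)$ is a cutoff equal to $1$ on $[-1,2]$ and supported in $[-2,3]$.

\begin{lem}\label{low}
Let $e$ be the sum of $u_{N,\theta}\overline{u_{N,\theta'}}$ over any set of triples $(N,\theta,\theta')$ with $N\ge\La^2$ and $|\theta|=|\theta'|=N^{-1/2}$. Then $\|P_\La e\|_{q,*}\lesssim\La^{-1/9}Y_\La$.
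\end{lem}

\begin{proof}
By Fourier support we may discard the terms with $\operatorname{dist}(\theta,\theta')>CN^{-1/2}$. Let $\tilde P_\La$ be a wider projection with $P_\La\tilde P_\La=P_\La$. For $|\tau|=1/\La$, let $G_\tau$ be $\psi\tilde P_\La$ applied to the sum of the remaining terms with $\theta\subset\tau$.

We have $D_\tau=D_\theta+O(\La^{-1})\cdot\nabla_x$, and we place this last gradient on the kernel of $\tilde P_\La$. Also $X_\theta$ and $X_{\theta'}$ are within $O(\La^{-1})$ of $X_\tau$. Thus \eqref{transport} and \eqref{packet} give
\[
|G_\tau|+|D_\tau G_\tau|\lesssim1_{[-2,3]}(s)\sum_{\operatorname{dist}(\tau',\tau)\lesssim1/\La}(w_\La*Z_{\tau'})(x+X_\tau(s)).
\]
Lemma \ref{avg} now gives $\|P_\La e\|_{2,*}\lesssim\La^{-1/8}Y_\La$. Since $\|w_\La*Z_\tau\|_\infty\lesssim\La\|w_\La*Z_\tau\|_2$, the Cauchy--Schwarz inequality gives $\|P_\La e\|_{\infty,*}\lesssim\La Y_\La$. Apply H\"older's inequality, using $2/q=80/81$.
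\end{proof}

For a single $N$ we drop the index $N$. Let $Q(N)$ be the best constant in
\[
\|u\|_{L^{p_0}([0,1]\times\rr^2)}\le Q(N)[h].
\]
Here $H$ ranges either over $\cH$ or over the subclass $\cH_K$ on which $|\partial_\ka^jH|\le K^{-3}$ for $3\le j\le6$. By \eqref{packet}, $Q(N)<\infty$.

Adding to $H$ an affine function of $\ka$ only translates $u(s,\cdot)$. For $|\tau|=\vt$, remove the affine part of $H$ at $\ka_\tau$ and substitute $\tilde\xi=(\vt(\xi_1-\ka_\tau\xi_2),\vt^2\xi_2)$. This turns $u_\tau$ into a solution with frequency $N\vt^2$ for
\[
\tilde H(s,\ka)=\vt^{-2}\big(H(s,\ka_\tau+\vt\ka)-H(s,\ka_\tau)-\vt\ka H_\ka(s,\ka_\tau)\big).
\]
Both classes are invariant under $H\mapsto\tilde H$ and under translation in $s$. By \eqref{packet}, moving the initial time a bounded distance increases $[h]$ by at most a constant factor. The substitution has Jacobian $\vt^3$, so
\begin{equation}\label{rescale}
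\|u_\tau\|_{L^{p_0}([-2,3]\times\rr^2)}\lesssim\vt^{3/p_0-1/2}Q(N\vt^2)\Big(N^{1/2}\sum_{\theta\subset\tau}\|h_\theta\|_4^4\Big)^{1/4}.
\end{equation}

\begin{lem}\label{high}
Let $\vt\in[N^{-1/2},1]$ be dyadic and let $\La\ge N\vt$. Let $e$ be the sum of $u_\tau\overline{u_{\tau'}}$ over any set of pairs with $|\tau|=|\tau'|=\vt$ and $\operatorname{dist}(\tau,\tau')\lesssim\vt$. Then
\[
\|P_\La e\|_{q,*}\lesssim\vt^{8/81}Q(N\vt^2)^2[h]^2 .
\]
If $\La=N\vt$, the condition on the distance can be omitted.
\end{lem}

\begin{proof}
Apply Lemma \ref{avg} to $G_\tau=\psi\,u_\tau\sum_{\tau'}\overline{u_{\tau'}}$. We have $\mu\ge N\vt^2\ge1$. By \eqref{transport}, \eqref{rescale} and the inclusion $\ell^4\subset\ell^{p_0}$,
\[
\|F_\tau\|_{\ell^q(L^q)}\lesssim\vt^{6/p_0-1}Q(N\vt^2)^2[h]^2 .
\]
The exponent here is $39/81$, which gives the estimate. If $\La=N\vt$, then $P_\La$ annihilates the distant pairs.
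\end{proof}

\subsection{The Decoupling Step}
We use \cite[Theorem 1.1]{GWZ}. Cover the $K^{-2}$-neighborhood of a truncated circular cone in $\rr^3$ by finitely overlapping $1\times K^{-1}\times K^{-2}$ sectors. If each $V_\tau$ has its three-dimensional Fourier transform supported in the corresponding sector, then
\begin{equation}\label{GWZ}
\Big\|\sum_\tau V_\tau\Big\|_4\le C_\varepsilon K^\varepsilon\Big\|\Big(\sum_\tau|V_\tau|^2\Big)^{1/2}\Big\|_4 .
\end{equation}

\begin{lem}\label{step}
Let $K$ be a power of $2$, let $H\in\cH_K$ and let $N\ge K^3$. Then
\[
\|u\|_{L^{p_0}([0,1]\times\rr^2)}^2\lesssim K^{4/81}\Big\|\sum_{|\tau|=1/K}|u_\tau|^2\Big\|_{q,*}.
\]
\end{lem}

\begin{proof}
Remove the affine part of $H$ at $\ka=0$. Then $H=c(s)\ka^2/2+O(K^{-3})$ in $C^6_\ka$, with $|c|\simeq1$. We use $y=\int_0^sc$ as the time variable and put $\omega(\xi)=\xi_1^2/(2\xi_2)$. Let $U_\tau$ be $u_\tau$ times a cutoff in $s$ equal to $1$ on $[0,1]$ and supported in $[-1,2]$. Then
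\[
\|(\partial_y-i\omega(D))U_\tau\|_{p_0}\lesssim NK^{-3}\|u_\tau\|_{p_0,*}.
\]
Put $\ell=K^2/N$. Take a Schwartz function $\eta$ with $\int\eta=1$ and $\operatorname{supp}\hat\eta\subset[-1,1]$, and define
\[
V_\tau(y)=\int\eta(b)\,e^{ib\ell\omega(D)}U_\tau(y-b\ell)\,db .
\]
On the sector of $\tau$, the operator $e^{ib\ell\omega(D)}$ has $L^{p_0}$ norm $O((1+|b|)^3)$. The fundamental theorem of calculus in $b$ gives $\|V_\tau-U_\tau\|_{p_0}\lesssim K^{-1}\|u_\tau\|_{p_0,*}$. The sum of these $K$ errors is $O(\|(\sum|u_\tau|^2)^{1/2}\|_{p_0,*})$, so it suffices to prove the estimate for the $V_\tau$.

Their space-time Fourier supports are $N$-dilates of sectors as in \eqref{GWZ}, for the cone $2\xi_0\xi_2=\xi_1^2$. This cone is a linear image of the circular cone. Tile $\rr^3$ by cubes $B$ of side $\ell$. Let $\phi_B$ be Schwartz bumps with $|\phi_B|\ge1$ on $B$ and Fourier support in a ball of radius $1/\ell$. Bernstein's inequality, \eqref{GWZ} and H\"older's inequality give
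\[
\Big\|\phi_B\sum_\tau V_\tau\Big\|_{p_0}\lesssim_\varepsilon K^\varepsilon(N\ell)^{3(\frac14-\frac1{p_0})}\Big\||\phi_B|^{1/2}\Big(\sum_\tau|V_\tau|^2\Big)^{1/2}\Big\|_{p_0}.
\]
The factor is $K^{\varepsilon+1/54}$, which equals $K^{2/81}$ for $\varepsilon=1/162$. Now sum the $p_0$th powers over $B$.
\end{proof}

\subsection{Iteration of the Decoupling Step}

\begin{lem}\label{lossless}
For the class $\cH$ we have $\sup_NQ(N)<\infty$.
\end{lem}

\begin{proof}
First work in $\cH_K$ with $N\ge K^3$, and let $e=\sum_{|\tau|=1/K}|u_\tau|^2$. We estimate $P_\La e$ in three ranges. For $\La\le N^{1/2}$ use Lemma \ref{low}, noting that $Y_\La\lesssim[h]^2$ by the Cauchy--Schwarz inequality. For $N^{1/2}<\La\le N/K$ use Lemma \ref{high} with $\vt=\La/N$. For the remaining $O(\log K)$ values $N/K<\La\lesssim N$ use it with $\vt=1/K$. Lemma \ref{step} then yields
\[
Q(N)^2\le CK^{4/81}\Big(1+K^{-8/81}\log K\,\max_{N'<N}Q(N')^2\Big),
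\]
with $C$ independent of $K$. Fix $K\geq2$ so that $CK^{-4/81}\log K\le\frac12$. By induction, $Q$ is bounded for $\cH_K$.

For $H\in\cH$, split $[0,1]$ into intervals $\tau$ of a fixed length so small that $\tilde H\in\cH_K$. Rescaling each of them proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dec}]
Expand $\sum_N|u_N|^2=\sum_{N,\La}P_\La|u_N|^2$. Lemma \ref{low} handles the terms with $\La^2\le N$. Group the others by the dyadic ratio $\vt=\La/N\lesssim1$. Since $q\ge2$, the Littlewood--Paley inequality and Lemmas \ref{high} and \ref{lossless} give
\[
\Big\|\sum_NP_{\vt N}|u_N|^2\Big\|_{q,*}\lesssim\Big(\sum_N\big\|P_{\vt N}|u_N|^2\big\|_{q,*}^2\Big)^{1/2}\lesssim\min(\vt,1)^{8/81}\Big(\sum_N[h_N]^4\Big)^{1/2},
\]
where $N\vt^2>1$ in the sums. Hence all data satisfying \eqref{data} obey
\begin{equation}\label{global}
\Big\|\Big(\sum_N|u_N|^2\Big)^{1/2}\Big\|_{p_0,*}^4\lesssim\sum_N[h_N]^4+\sum_\La\La^{-1/9}Y_\La^2 .
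\end{equation}

It remains to localize. Let $x_B$ be the spatial center of $B\in\mathcal D_1$. Choose $C_0$ so that $|x+X_\theta(s)-x_B|\le C_0-1$ for $(s,x)\in B$. Mollify the indicator of $\{|y-x_B|\le C_0+1\}$ at scale $N^{-1/2}$, using a Schwartz function of integral one with Fourier support in $|\xi|\le1/100$. Call the result $\eta_{N,B}$. Then $|\eta_{N,B}(y)|\lesssim w_1(y-x_B)$, and $\eta_{N,B}=1+O(N^{-5})$ where $|y-x_B|\le C_0$.

The data $\eta_{N,B}h_{N,\theta}$ satisfy \eqref{data}, so \eqref{global} applies to them. Since $\sum_Bw_1(\cdot-x_B)\lesssim1$, the resulting right sides sum over $B$ to at most a constant times the right side of \eqref{global}.

By the kernel bound in \eqref{packet}, the remainder satisfies
\[
|W(s)((1-\eta_{N,B})h_{N,\theta})|\lesssim N^{-2}(w_1*|h_{N,\theta}|)(x_B)\qquad\text{on }B.
\]
Its total contribution in $\ell^4(\mathcal D_1)$ is at most $C\sum_NN^{-2}\sum_\theta\|h_{N,\theta}\|_4\lesssim\sup_N[h_N]$.
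\end{proof}

\section{Bounds in Sobolev Spaces}\label{s7}

\subsection{Proof of Proposition \ref{P2}}
Extend the function $H$ of \eqref{H} from $s\in[0,1]$ to $s\in\rr$, by composing with a smooth map $\rr\to[-1,2]$ of bounded derivative which fixes $[0,1]$. The functions $H(s_J+rs,\ka)$ then satisfy the hypotheses of Proposition \ref{dec} uniformly. Let $W_J(s)$ have symbol $\exp(i\xi_2\int_{s_J}^sH)$. For $s\in J$ write
\[
\la^{1/4}u_{\la,J}(s)=W_J(s)\sum_{|\theta|=\si}h^0_{\la,J,\theta}(s),\qquad h^0_{\la,J,\theta}(s)=\la^{1/4}\chi_\theta(D)W_J(s)^{-1}u_{\la,J}(s),
\]
and put $h^1=r\partial_sh^0$. Below, $h$ stands for either $h^0$ or $h^1$.

We need two estimates for $h$. Differentiation in $s$ replaces $a$ by $r(a_s+i\xi_2(\varphi_s-H)a)$. By \eqref{H}, \eqref{supp} and the identity $\la r\si^2=1$, this satisfies the bounds of Lemma \ref{damp} on the support of $m_{\la,J}$. Therefore
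\begin{equation}\label{h2}
\sum_{\la,J,\theta}r^{-1/2}\int_J\|h_{\la,J,\theta}(s)\|_2^2\,ds\lesssim\|f\|_2^2 .
\end{equation}
For the same reasons, $\xi_2\int_{s_J}^s(\varphi_s-H)$ obeys the derivative bounds of a symbol adapted to $(\la,\theta)$ on that support. So $\hat h$ is the integral over $t\in I_\theta$ of $\la^{1/4}e^{i\xi\cdot S(s_J,t)}\hat f(t,\xi)$ times an adapted symbol. Let $f_\la$ be a smooth annular projection of $f$ whose symbol equals $1$ on $\la/4\le|\xi|\le8\la$. The Cauchy--Schwarz inequality and $\la^{1/2}\si=r^{-1/2}$ give
\begin{equation}\label{hpt}
|h_{\la,J,\theta}(s,x)|^2\lesssim r^{-1/2}\int_{I_\theta}\big(k_{\la,\theta}*|f_\la(t,\cdot)|^2\big)(x+S(s_J,t))\,dt .
\end{equation}

Next we freeze the data. Apply the inequality $|\Phi(s)|\le r^{-1}\int_J(|\Phi|+r|\Phi'|)$ to the $\ell^2_\la$-valued function $\Phi(s')=W_J(s)\sum_\theta h^0_{\la,J,\theta}(s')$, evaluated at $x$. For each $s'$, rescale $(s,x)$ by $r$ and use Proposition \ref{dec} with $N=\la r$. This bounds $\sum_r\beta_r^4$ by a constant times the sum, over $h=h^0,h^1$, of
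\begin{equation}\label{two}
\sum_{\la,J,\theta}\si^{-1}\int_J\|h_{\la,J,\theta}\|_4^4\,ds+\sum_\La\La^{-1/9}\sum_J\sum_{|\tau|=1/\La}\La\int_J\|w_{\La/r}*Z_{J,\tau}\|_2^2\,ds,
\end{equation}
where $Z_{J,\tau}=\sum_{\la r\ge\La^2}\sum_{\theta\subset\tau}|h_{\la,J,\theta}|^2$.

For the first term, consider the map $f\mapsto(r^{1/2}/\si)^{1/2}h_{\la,J,\theta}$, with the measure $(\si/r)\,ds\,dx$ on each copy of $J\times\rr^2$. It is bounded on $L^2$ by \eqref{h2} and on $L^\infty$ by \eqref{hpt}. Its $L^4$ bound shows that the first term is $O(\|f\|_4^4)$.

For the second term fix $\La$. Consider the sublinear map $f\mapsto(\La r^{1/2}w_{\La/r}*Z_{J,\tau})^{1/2}$, with the measure $(\La r)^{-1}ds\,dx$. It is bounded on $L^2$ by \eqref{h2}. By \eqref{hpt} and the bounded overlap of the intervals $I_\theta\subset I_\tau$,
\[
\La r^{1/2}w_{\La/r}*Z_{J,\tau}\lesssim\La\int_{I_\tau}\Big\|\sum_{\la\ge\La/r}w_{\La/r}*|f_\la(t,\cdot)|^2\Big\|_\infty dt\lesssim\|f\|_\infty^2 .
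\]
The last step is the Carleson measure estimate for the Littlewood--Paley pieces of a bounded function. Interpolation gives an $L^4$ bound uniform in $\La$. So the second term of \eqref{two} is also $O(\|f\|_4^4)$. This proves Proposition \ref{P2}, and hence Theorem \ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}
Theorem \ref{general} handles amplitudes supported where $\Delta_L(s-t)\ne0$. It remains to treat $s-t$ near a point $z_0$ of type $k+2\ge4$, with $p>k+2$.

The nontrivial linear combinations of $\Gamma_1,\Gamma_2$ vanish at $z_0$ to one of two orders $j<k$, and $|\Delta_L(z)|\simeq|z-z_0|^{j+k-1}$. Decompose $a$ into pieces on which $|s-t-z_0|\simeq d$, with $d$ small and dyadic. There are two cases.
\begin{enumerate}
\item[(i)] If $\Gamma_1$ has order $k$, let $B$ interchange the two coordinates, and put $\ell=d$.
\item[(ii)] If $\Gamma_1$ has order $j$, choose $c$ so that $\Gamma_2-c\Gamma_1$ has order $k$. Put $B=U_c$ and $\ell=d^{k-j}$.
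\end{enumerate}
Split each piece smoothly into operators $\A_{d,i}$ supported where $|s-s_i|\le\ell$, with $s_i=i\ell$. Put $T=\operatorname{diag}(d^{-j},d^{-k})$ and $R_i=(\ell d)^{-1}TBU_{-s_i}$. Substitute
\[
s=s_i+\ell\tilde s,\qquad t=s_i-z_0+d\tilde t,\qquad\tilde x=R_ix .
\]
By \eqref{dets}, the new phase $\tilde S=R_iS$ satisfies
\[
\tilde S_{\tilde s\tilde t}=\big(TBU_{\ell\tilde s}B^{-1}T^{-1}\big)\,TB\Gamma(z_0+\ell\tilde s-d\tilde t).
\]
The first factor is triangular and unipotent. Its off-diagonal entry is $-d^{k-j+1}\tilde s$ in case (i) and $-\tilde s$ in case (ii). Both factors are therefore uniformly smooth. The determinant in (F) has modulus $d^{1-j-k}|\Delta_L|\simeq1$, and (M) is unchanged. Terms of $\tilde S$ that depend on only one variable act by translations and can be removed. So Theorem \ref{general} applies uniformly.

Put $\delta=\ell d^{k+1}$ and $m_i(\xi)=\delta\jb\xi/\jb{R_i^{-\top}\xi}$. Scaling back contributes the factor $\delta^{-1/p}\ell^{1/p}d^{1-1/p}$, and we obtain
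\begin{equation}\label{piece}
\|\jb D^{1/p}\A_{d,i}f\|_p\lesssim d^{1-(k+2)/p}\,\|m_i(D)^{1/p}f\|_{L^p(\{|t-s_i+z_0|\lesssim d\})}.
\end{equation}

For each $t$ there are $O(d/\ell)$ relevant indices $i$. Summing over them, we have $\sum_im_i\lesssim\log(1/d)$. This is clear in case (i). In case (ii) it follows from
\[
R_i^{-\top}\xi=\delta\big(\ell^{-1}(\xi_1-(s_i-c)\xi_2),\ \xi_2\big).
\]
The singular values of $R_i^{-\top}$ are $\gtrsim\delta$. After a rotation, the powers $m_i^z$ with $0\le\operatorname{Re}z\le1$ are therefore Marcinkiewicz multipliers, with uniform bounds of polynomial growth in $z$. Consider the analytic family $F\mapsto(m_i(D)^zF)_i$. For $\operatorname{Re}z=1/2$ its $L^2\to\ell^2(L^2)$ norm is $O(\log^{1/2}(1/d))$. For $\operatorname{Re}z=1/p_1$ its $L^{p_1}\to\ell^{p_1}(L^{p_1})$ norm is $O_{p_1,z}((d/\ell)^{1/p_1})$. Interpolating with $p_1$ large gives
\[
\Big(\sum_i\|m_i(D)^{1/p}F\|_p^p\Big)^{1/p}\lesssim_\varepsilon d^{-\varepsilon}\|F\|_p .
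\]
The functions $\A_{d,i}f$ have boundedly overlapping supports in $s$. By \eqref{piece}, the piece at distance $d$ has norm $O(d^{1-(k+2)/p-\varepsilon})$. For small $\varepsilon$ this is summable, since $p>k+2$. The converse was proved in Section \ref{s3}. \qed

\subsection{Proof of Theorem \ref{regions}}
Theorem \ref{general} gives the vertex $(\frac14,\frac14)$ in both cases. The vertices $(\frac12,\frac14)$ in (1) and $(\frac12,\frac13)$ in (2) are the $L^2$ estimates for one-sided and two-sided folds \cite{GS,MT}. The adjoint $\A^*$ has the form \eqref{model}, with $s$ and $t$ interchanged and $S$ replaced by $-S$. In case (2) it satisfies (F) and (M) by \eqref{dets}, and duality gives the vertex $(\frac34,\frac14)$. Sufficiency now follows from \eqref{convex}, and necessity was proved in Section \ref{s3}. \qed

\end{document}
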